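\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}

\title{Socially Fair Clustering:\\ The Optimal Trade-off between Time and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For socially fair $k$-median with $\ell$ groups, the best approximation factor achievable in polynomial time is $\Theta(\log\ell/\log\log\ell)$. Anand, Makarychev, and Shan recently obtained a constant factor in time $2^{O(\ell^2\log\ell)}\poly(n)$. We determine, up to constant factors in the approximation, the whole trade-off between these two regimes.
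\begin{enumerate}
\item For every $r$, we give an $O(\log r/\log\log r)$-approximation that runs in time $2^{\ell/r}\poly(n,\ell)$. In particular, for every $\gamma>0$, a constant factor is achievable in time $2^{\gamma\ell}\poly(n,\ell)$. The main tool is a dynamic program that remembers only the rare occasions on which a group is overloaded.
\item Under the randomized Exponential Time Hypothesis, this factor is optimal for all $r$ between a large constant and $\ell$. Thus the time needed for a large approximation factor $A$ grows as $2^{\ell/A^{\Theta(A)}}$.
\item Both bounds extend to $(p,q)$-Socially Fair Clustering for all $p\le q$. The optimal factor is $\Theta\bigl((m/\ln(1+m))^{1/p}\bigr)$, where $m=\min\{q/p,\ln r\}$. In particular, the polynomial-time algorithm of Chlamt\'a\v{c}, Makarychev, and Vakilian is optimal for every such pair $(p,q)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

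\subsection{Overview}
A clustering with a small total cost can still serve some part of the population badly. Socially Fair Clustering, proposed by \citet{ABV} and \citet{GSV21}, guards against this by measuring the cost of each group separately. The same objective appeared earlier in robust optimization, where the groups represent possible scenarios \citep{AGGN}.

An instance consists of a metric space $(X,d)$ with $n$ points, a set $F\subseteq X$ of candidate centers, an integer $k\ge1$, and $\ell$ groups, described by weight functions $w_1,\dots,w_\ell\colon X\to\mathbb R_{\ge0}$. For $C\subseteq F$, let
\[
\cost(w_i,C)=\sum_{u\in X}w_i(u)\,d(u,C)^p .
\]
Let $1\le p\le q\le\infty$, with $p$ finite. In \emph{$(p,q)$-Clustering}, we choose at most $k$ centers so as to minimize
\begin{equation}\label{eq:objective}
\Bigl(\sum_{i=1}^{\ell}\cost(w_i,C)^{q/p}\Bigr)^{1/q}.
\end{equation}
The central case is $q=\infty$, where the objective is $\max_i\cost(w_i,C)^{1/p}$. It is called \emph{$\ell_p$-Clustering}, and it includes socially fair $k$-median ($p=1$) and $k$-means ($p=2$).

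With one group, the problem has a constant-factor approximation. With many groups it does not, and so we would like to know exactly what the groups cost us. How much time, as a function of $\ell$, does a constant factor require? If we cannot afford that much time, what is the best factor that we can get? This paper answers both questions.

\subsection{Known results}
In polynomial time, \citet{MV} obtained an $O\bigl((\log\ell/\log\log\ell)^{1/p}\bigr)$-approximation for $\ell_p$-Clustering, which matches a hardness result of \citet{BCMN}. For finite $q\ge p$, \citet{CMV} obtained the factor $O\bigl((q/\ln(1+q/p))^{1/p}\bigr)$. They observed that it is optimal at the two endpoints $q=p$ and $q=\infty$.

The first constant-factor algorithms were not fixed-parameter tractable (FPT) in $\ell$ alone. \citet{GJ} achieved a factor arbitrarily close to $3$ with $k$ as the parameter. \citet{GSV22} achieved constant factors in time $n^{O_p(\ell^2)}$ and in time $k^{\ell}\poly(n)$, and also in polynomial time if $k+\ell$ centers may be opened. They asked for a constant factor in time $f(\ell)\poly(n)$.

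\citet{AMS}, whose paper is our starting point, found such an algorithm. They showed how to close the $\ell$ extra centers by combining color coding with an enumeration of discretized cost vectors. Their factor is arbitrarily close to $17+6\sqrt6$ (and to $11$ for $p=1$, by a slower algorithm), and for fixed $p$ their running time is $2^{O(\ell^2\log\ell)}\poly(n)$. This remains above $2^{\ell}$, and we know of no earlier algorithm that improves asymptotically on the polynomial-time factor in time $2^{o(\ell)}\poly(n)$.

\subsection{Other related work}
Trade-offs between exponential running time and approximation have been studied for several classical problems. Set Cover with $N$ elements has a $(1+\ln r)$-approximation in time roughly $2^{N/r}$ \citep{CKW}; see \citet{CHK} for lower bounds, and \citet{BCLNN} for Independent Set and Coloring. Our results give a trade-off of this kind for the $\log\ell/\log\log\ell$ bound that comes from randomized rounding \citep{RT}.

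For $k$-median with a single group, recent work has brought the factor below $2$ \citep{Buhai,Byrka}, and a preprint gives the optimal factor $1+2/e$ up to an arbitrarily small error \citep{OAI}. Our subject is the dependence on $\ell$. We make no attempt to optimize constants, and ours are larger than those of \citet{AMS}.

\subsection{Our results}
For $r\ge3$, define
\[
\Gamma_{p,q}(r)=\Bigl(\frac{m}{\ln(1+m)}\Bigr)^{1/p},\qquad\text{where } m=\min\{q/p,\ \ln r\}.
\]
We write $\Gamma_p(r)$ for $\Gamma_{p,\infty}(r)$. For large $r$, it is of order $(\log r/\log\log r)^{1/p}$. Below, $\poly$ denotes a polynomial in the input length. Its degree and the constants hidden in $O(\cdot)$ are absolute.

\subsubsection{An algorithm for every time budget}

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an instance of $(p,q)$-Clustering and a number $r\ge3$, finds an $O(\Gamma_{p,q}(r))$-approximate solution with at most $k$ centers in time $2^{\ell/r}\poly$.
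\end{theorem}

Consider socially fair $k$-median. A constant $r$ gives a constant factor in time $1.001^{\ell}\poly$, for example. The choice $r=\log\ell$ gives the factor $O(\log\log\ell/\log\log\log\ell)$ in subexponential time. The choice $r=\ell$ recovers the theorem of \citet{MV}.

For $q=\infty$, Theorem~\ref{thm:main} is a combination of two results. The first reduces the number of extra centers from $\ell$ to an arbitrarily small fraction of $\ell$. The second closes the extra centers that remain.

\begin{theorem}\label{thm:bicriteria}
For every $r\ge3$, an $O(\Gamma_p(r))$-approximate solution to $\ell_p$-Clustering with at most $k+\ell/r$ centers can be found in deterministic polynomial time.
\end{theorem}

\begin{theorem}\label{thm:closing}
There is a randomized algorithm that, given $r\ge3$ and a $c$-approximate solution to $\ell_p$-Clustering with $k+t$ centers, finds a $(3c+O(\Gamma_p(r)))$-approximate solution with $k$ centers in time $2^{4t+\ell/r}\poly$.
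\end{theorem}

\subsubsection{A matching lower bound}
The factor in Theorem~\ref{thm:main} is optimal under the randomized Exponential Time Hypothesis (ETH). This is so even if the degree of the polynomial is allowed to grow as $\ln r$.

\begin{theorem}\label{thm:lower}
Assume the randomized ETH. There is a constant $r_0$ with the following property. Fix $p\le q$ and a nondecreasing, polynomial-time computable, integer-valued function $r=r(\ell)$ with $r_0\le r(\ell)\le\max\{\ell,r_0\}$. Then no randomized algorithm with running time
\[
O\bigl(2^{\ell/r}\,(n\ell)^{\ln r}\bigr)
\]
approximates $(p,q)$-Clustering within $\Gamma_{p,q}(r)/100$ for all sufficiently large $\ell$. This holds even for uniform metrics with $F=X$ and weights in $\{0,1\}$.
\end{theorem}

Consequently, for $\ell_p$-Clustering a constant factor is achievable in time $2^{\gamma\ell}\poly$ for every $\gamma>0$, but not in time $2^{o(\ell)}\poly$. For finite $q$, taking $r=\max\{\ell,r_0\}$ shows that the factor of \citet{CMV} is optimal for every $p\le q$, up to an absolute constant.

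\subsubsection{Min-max selection and facility location}
Our main tool is an algorithm for \emph{min-max representative selection} \citep{KKZ}. Here we are given $t$ lists of vectors in $\mathbb R_{\ge0}^{\ell}$, and we choose one vector from each list so as to minimize the largest coordinate of the sum.

\begin{theorem}\label{thm:selection}
For every $r\ge3$, min-max representative selection has a randomized $O(\Gamma_1(r))$-approximation algorithm with running time $2^{\ell/r}\poly$.
\end{theorem}

This trade-off is also optimal (Corollary~\ref{cor:other}). The same corollary gives $\Omega(\log\ell/\log\log\ell)$ hardness for socially fair facility location with heterogeneous opening costs, for $p=1$ and $q=\infty$. For that problem, \citet{AMS} gave an $O(\log\ell/\log\log\ell)$-approximation, and proved hardness $\log^{1-\gamma}\ell$ for every $\gamma>0$ under a weaker assumption.

\section*{Organization}
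Section~\ref{sec:prelim} fixes notation and states the results that we use, and Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:selection} develops the selection algorithms. Section~\ref{sec:clustering} applies them to clustering. Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}
We write $x_+=\max\{x,0\}$ and $[t]=\{1,\dots,t\}$. Inequalities involving vectors are meant coordinatewise; for instance, $a\le1$ means that all entries of $a$ are at most $1$. For $g\colon X\to\mathbb R$, let $\|g\|_{w_i}=(\sum_uw_i(u)|g(u)|^p)^{1/p}$. This is a seminorm, and $\|d(\cdot,C)\|_{w_i}=\cost(w_i,C)^{1/p}$. We denote an optimal solution with at most $k$ centers by $C^*$, and its objective value by $\OPT$. Randomized algorithms succeed with probability at least $1/2$. We treat powers as exact, since polynomially many bits of precision suffice throughout.

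\paragraph{Normalization.}
Instances with $\OPT=0$ are trivial. Otherwise, let $z=\max_{i,u}w_i(u)d(u,C^*)^p$. There are at most $\ell n^2$ possible values of $z$, and $z\le\OPT^p\le n\ell z$. So one of polynomially many guesses lies in $[\OPT^p,2\OPT^p]$. We run our algorithms once for each guess, with all weights divided by the guess, and return the best solution found. In the analysis we may therefore assume that
\begin{equation}\label{eq:normal}
1/2\le\OPT\le1 .
\end{equation}

For small values of $q/p$, we use the following algorithm.

\begin{theorem}[\citealp{CMV}]\label{thm:cmv}
For $p\le q<\infty$ and $F=X$, $(p,q)$-Clustering has a randomized polynomial-time $O\bigl((q/\ln(1+q/p))^{1/p}\bigr)$-approximation algorithm.
\end{theorem}

If $J\subseteq X$ and $C$ is obtained by replacing each point of $J$ with a nearest point of $F$, then the triangle inequality gives
\begin{equation}\label{eq:move}
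d(u,C)\le2d(u,J)+d(u,F)\qquad\text{for all }u\in X.
\end{equation}
In particular, Theorem~\ref{thm:cmv} holds for general $F$.

\paragraph{Tools for the lower bound.}
The \emph{randomized ETH} says that, for some $\delta>0$, no bounded-error algorithm decides 3SAT on formulas of size $N$ in time $O(2^{\delta N})$. By the sparsification lemma \citep{IPZ}, we may take $N$ to be the number of variables plus the number of clauses.

\citet[Theorem~1.8]{GLRSW} prove that, for any parameter $h\ll N$, 3SAT has a constant-query PCP verifier with alphabet size $2^{N/h^{1-o(1)}}$ and $(1+o(1))\log_2h$ random bits. We need only the following weaker form, obtained by setting $h=K^2$.

\begin{theorem}[\citealp{GLRSW}]\label{thm:pcp}
There are constants $q_0,K_0$ such that, for large $N$ and $K_0\le K=O(\log^2N)$, 3SAT on formulas of size $N$ has a PCP verifier over an alphabet $\Sigma$ of size at most $2^{N/K}$ with perfect completeness and soundness $1/2$. The verifier uses at most $3\log_2K$ random bits, makes at most $q_0$ nonadaptive queries, and runs in time polynomial in $|\Sigma|$ and $N$.
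\end{theorem}

A \emph{projection game} consists of a distribution on pairs $(u,v)\in U\times V$, nonempty label sets $A_u$ and $B_v$, and a map $\pi_{uv}\colon A_u\to B_v$ for each pair in the support. In all our games, the marginal distribution on $U$ is uniform. The \emph{value} is the maximum of $\Pr[\pi_{uv}(a_u)=b_v]$ over all labelings $(a_u),(b_v)$. The $\rho$-fold repetition of a game has the product distribution, product label sets, and coordinatewise maps.

\begin{theorem}[\citealp{DS}]\label{thm:repetition}
If a projection game has value at most $1-\gamma$, then its $\rho$-fold repetition has value at most $(1-\gamma^2/16)^\rho$.
\end{theorem}

\section{Proof Overview}\label{sec:overview}

\subsection{Min-max selection (Section~\ref{sec:selection})}
Suppose first that all vectors are in $\{0,1\}^\ell$ and that some selection has load at most $1$ in every coordinate. Let $\alpha\approx\log r/\log\log r$. Greedy selection with an exponential potential function overloads few coordinates: only an $\alpha^{-\Omega(\alpha)}$ fraction get load above $\alpha$. The difficulty is that we do not know these coordinates in advance, and repairing them creates new ones.

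We define the \emph{profile} of a partial solution to be its load in excess of $\alpha$. Solutions with a small potential have sparse profiles, and there are at most $2^{\ell/r}$ of these. Our algorithm scans the lists in random order and stores, for each profile, one partial solution of minimum potential. To analyze it, we look at the stored solutions whose profile is at most the load of the optimal vectors from the lists scanned so far. This property survives when we append the next optimal vector. It also survives when a solution is replaced by another one with the same profile. Because the order is random, the next optimal vector is spread out in expectation, whichever solution happens to be stored. So the potential stays small, and in the end some stored solution has excess at most $1$.

Real entries need another idea. Recording the excess to precision $1/t$ would put a factor of $\log t$ into the exponent, while coarser rounding lets errors build up over the $t$ steps. Instead, we pass the entries through queues that drain at a constant rate, one queue for each coordinate and each dyadic scale. We record only the entries that make their queue overflow. Overflows at fine scales are exponentially rare, so profiles remain short. The unrecorded load is $O(\alpha)$ regardless of the number of scales.

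\subsection{Clustering (Section~\ref{sec:clustering})}
Following \citet{AMS}, we open too many centers and then use color coding to close the extra ones. Once the centers are colored, closing $t$ of them is a selection problem with $t$ lists. Color coding costs $2^{O(t)}$, so we cannot afford $t=\ell$. We therefore first round a linear program greedily, using the same potential function, and leave open every center whose closing would cause an overflow. This leaves at most $\ell/r$ extra centers. We define the selection vectors so that their optimal load is bounded by $\OPT^p$, rather than by the cost of the current solution. As a result, the losses of the two stages add and do not multiply.

\subsection{Lower bound (Section~\ref{sec:lower})}
We turn a projection game into an instance in which closing a center means choosing a label. Each group is a random test that picks $\alpha$ neighbors of a right vertex. Its cost is at most $1$ if they agree. If they pairwise disagree, then its cost is $\alpha$ with probability $\alpha^{-\alpha}$. Tests of this kind are familiar from hardness proofs for congestion problems \citep{CGKT,BCMN}. For a tight trade-off, however, the number of groups must be \emph{linear} in the formula size, with a coefficient of only $r^{O(1)}$. We achieve this by using a game with very few vertices and very large alphabets, and by sampling the tests.

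\section{Algorithms for min-max selection}\label{sec:selection}
Given $r\ge3$, set
\[
\alpha=\Bigl\lceil\frac{16\ln r}{\ln(1+\ln r)}\Bigr\rceil,\qquad\eps=\alpha^{-\alpha/2}.
\]
Then $16\le\alpha=O(\Gamma_1(r))$, and so $\alpha^{1/p}=O(\Gamma_p(r))$. The inequality $x/\ln(1+x)\ge\sqrt{1+x}$ gives $\alpha\ln\alpha\ge8\ln r$. Hence
\begin{equation}\label{eq:eps}
\eps\le\min\{r^{-4},\,2^{-32}\}.
\end{equation}

\subsection{Overflows, profiles, and the potential}
Fix an integer $T\ge1$. We consider sequences of at most $T$ vectors in $[0,1]^\ell$. For such a vector $a$, let $\bar a$ be obtained by replacing the entries below $1/T$ with $0$ and rounding the others down to powers of two. The nonzero entries of $\bar a$ have the form $2^{-s}$ with $0\le s\le S=\lceil\log_2T\rceil$, and
\begin{equation}\label{eq:round}
\bar a\le a\le2\bar a+1/T .
\end{equation}

\begin{definition}
Let $\sigma=(a^1,a^2,\dots)$ be a sequence. For $i\in[\ell]$ and $0\le s\le S$, define the queue lengths $Q_{is}(0)=0$ and
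\[
Q_{is}(j)=\Bigl(Q_{is}(j-1)+\bar a^j_i\cdot\mathbf 1[\bar a^j_i\le2^{-s}]-\frac{8\alpha}{T}\Bigr)_+ .
\]
An entry $\bar a^j_i=2^{-s}$ \emph{overflows} if $Q_{is}(j)>\alpha(s+1)2^{-s}$. Let $P_{is}$ be the number of overflowing entries of value $2^{-s}$ in coordinate $i$. We call the array $P=P(\sigma)$ the \emph{profile} of $\sigma$, and $|P|=\sum_{i,s}(s+1)P_{is}$ its \emph{weight}. The \emph{potential} of $\sigma$ is
\[
\Phi(\sigma)=\sum_{i,s}(s+1)(P_{is}+M_{is}),\qquad M_{is}=\alpha^{\,2^sQ_{is}-\alpha(s+1)},
\]
where $Q_{is}$ is the queue length after the last step.
\end{definition}

The recursion is that of \citet{Lindley}. The terms $M_{is}$ are exponential potentials in the style of \citet{Raghavan} and \citet{AAFPW}. Note that $|P(\sigma)|\le\Phi(\sigma)$, and that appending a vector does not change which earlier entries overflow. We first bound the load that the profile does not record.

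\begin{lemma}\label{lem:unrecorded}
In a sequence of length at most $T$, the rounded entries that do not overflow sum to at most $12\alpha$ in each coordinate.
\end{lemma}
\begin{proof}
Fix a coordinate $i$, and call a nonzero rounded entry \emph{quiet} if it does not overflow. Let $j_s$ be the last step with a quiet entry of value at least $2^{-s}$, or $0$ if there is none. Put $j_{-1}=0$. Then $j_{-1}\le j_0\le\dots\le j_S\le T$, and there are no quiet entries after step $j_S$.

Suppose that $j_s>j_{s-1}$. All quiet entries in the steps $(j_{s-1},j_s]$ are at most $2^{-s}$, so they enter queue $s$. Their sum is therefore at most $Q_{is}(j_s)+8\alpha(j_s-j_{s-1})/T$. The entry at step $j_s$ is quiet and equals $2^{-s}$, so $Q_{is}(j_s)\le\alpha(s+1)2^{-s}$. Summing over $s$ gives at most $\alpha\sum_{s\ge0}(s+1)2^{-s}+8\alpha=12\alpha$.
\end{proof}

Next, we show that appending a vector that is small on average hardly increases the potential.

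\begin{lemma}\label{lem:drift}
The empty sequence has potential at most $\eps\ell/2$. If $\sigma$ is a fixed sequence and $a\in[0,1]^\ell$ is a random vector with $\E[a]\le4/T$, then
\[
\E[\Phi(\sigma,a)]\le\Phi(\sigma)+\frac{\eps\ell}{2T}.
\]
\end{lemma}
\begin{proof}
An empty queue has $M_{is}=\eps^{2(s+1)}$. So the initial potential is at most $\ell\sum_{s\ge0}(s+1)\eps^{2(s+1)}\le2\eps^2\ell\le\eps\ell/2$.

Fix $i$ and $s$. Let $P,M$ be the values of $P_{is},M_{is}$ before $a$ is appended, and $P',M'$ their values afterwards. Define
\[
\xi=2^s\,\bar a_i\cdot\mathbf 1[\bar a_i\le2^{-s}]\in[0,1],\qquad\lambda=\frac{8\alpha2^s}{T},\qquad\widetilde M=M\alpha^{\xi-\lambda}.
\]
Then $M'=\max\{\widetilde M,\eps^{2(s+1)}\}$. Since $M\ge\eps^{2(s+1)}$, we have $\widetilde M\ge\eps^{2(s+1)}(1-\lambda\ln\alpha)$, and so
\[
M'\le\widetilde M+\eps^{2(s+1)}\lambda\ln\alpha .
\]
The count $P$ increases only if $\xi=1$ and $M'>1$, in which case $\widetilde M=M'>1$. Thus $P'-P\le\xi\widetilde M$, and
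\begin{equation}\label{eq:step}
P'+M'\le P+(1+\xi)\widetilde M+\eps^{2(s+1)}\lambda\ln\alpha .
\end{equation}
The function $(1+\xi)\alpha^\xi$ is convex on $[0,1]$, so it is at most $1+2\alpha\xi$ there. Also $\E[2\alpha\xi]\le\lambda$. Therefore,
\[
\E[(1+\xi)\widetilde M]\le M(1+\lambda)\alpha^{-\lambda}\le M .
\]
We multiply \eqref{eq:step} by $s+1$, take expectations, and sum over $i$ and $s$. The expected increase of $\Phi$ is at most
\[
\frac{8\alpha\ln\alpha}{T}\cdot\ell\sum_{s\ge0}(s+1)2^s\eps^{2(s+1)}\le\frac{16\alpha\ln\alpha\cdot\eps^2\ell}{T}\le\frac{\eps\ell}{2T},
\]
where we used that $32\alpha\ln\alpha\le\alpha^{\alpha/2}$ for $\alpha\ge16$.
\end{proof}

Finally, there are few profiles of small weight. The bound does not depend on $T$.

\begin{lemma}\label{lem:count}
For $0<x\le1/2$, there are at most $(e^4/x)^{x\ell}$ arrays $P$ of nonnegative integers with $|P|\le x\ell$. In particular, there are at most $2^{\ell/r}$ profiles of weight at most $8\eps\ell$.
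\end{lemma}
\begin{proof}
Since $1/(1-y)\le e^{2y}$ for $0\le y\le1/2$, the number of such arrays is at most
\[
x^{-x\ell}\sum_Px^{|P|}\le x^{-x\ell}\prod_{s\ge0}(1-x^{s+1})^{-\ell}\le x^{-x\ell}e^{4x\ell}.
\]
For $x=8\eps$, inequality \eqref{eq:eps} gives $x\log_2(e^4/x)\le\sqrt\eps\le1/r$.
\end{proof}

\subsection{Selecting almost enough vectors in polynomial time}
Our first algorithm needs only a fractional solution, but it may fall short by $\eps\ell$ vectors.

\begin{lemma}\label{lem:greedy}
Suppose that we are given an integer $T\ge1$, vectors $a_v\in[0,1]^\ell$, and numbers $z_v\in[0,1]$, such that $\sum_vz_v\ge2T$ and $\sum_vz_va_v\le4$. In deterministic polynomial time, we can find a set $Z$ of at least $T-\eps\ell$ indices with $\sum_{v\in Z}a_v\le25\alpha$.
\end{lemma}
\begin{proof}
We build a sequence of $T$ distinct indices, each time appending the unused index whose vector minimizes the new potential. At every step, the unused indices have total $z$-mass at least $T$. So an unused index $v$, drawn with probability proportional to $z_v$, satisfies $\E[a_v]\le4/T$. By Lemma~\ref{lem:drift}, the final potential is at most $\eps\ell$. Hence at most $\eps\ell$ of the chosen vectors have an overflowing entry. Let $Z$ index the other chosen vectors. By Lemma~\ref{lem:unrecorded} and \eqref{eq:round}, their sum is at most $24\alpha+1$.
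\end{proof}

\subsection{Selecting a vector from every list}
Our second algorithm needs an integral solution to exist, and it loses no vectors.

\begin{lemma}\label{lem:dp}
There is a randomized algorithm with running time $2^{\ell/r}\poly$ that takes $t$ lists of vectors in $\mathbb R_{\ge0}^\ell$ and has the following guarantee. If some choice of one vector per list has sum at most $1$, then with probability at least $3/4$ the algorithm finds a choice with sum at most $50\alpha$.
\end{lemma}
\begin{proof}
\textbf{The algorithm.} Delete all vectors that have an entry larger than $1$. Order the lists uniformly at random, and split the order into two halves, of lengths $\lceil t/2\rceil$ and $\lfloor t/2\rfloor$. We process each nonempty half separately. Let $E_1,\dots,E_T$ be the lists of one half, in order, and use this $T$ in the definitions above.

We build tables $\mathcal T_0,\dots,\mathcal T_T$ of sequences. Table $\mathcal T_0$ contains the empty sequence. To build $\mathcal T_j$, we do the following.
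\begin{enumerate}
\item Form all sequences $(\sigma,a)$ with $\sigma\in\mathcal T_{j-1}$ and $a\in E_j$.
\item Discard those whose potential exceeds $8\eps\ell$.
\item Among the remaining sequences with the same profile, keep one of minimum potential, breaking ties by a fixed rule.
\end{enumerate}
From $\mathcal T_T$, if it is nonempty, we take the sequence whose sum has the smallest maximum coordinate. The output consists of the sequences taken for the two halves. By Lemma~\ref{lem:count}, each table has at most $2^{\ell/r}$ entries, which gives the running time.

\medskip\noindent\textbf{The analysis.} Fix a choice of vectors with sum at most $1$, and consider one half. Let $a^{*j}$ be the chosen vector in $E_j$. Let $P^{*j}_{is}$ be the number of vectors among $\bar a^{*1},\dots,\bar a^{*j}$ whose $i$-th entry is $2^{-s}$. Call a sequence $\sigma$ of length $j$ \emph{dominated} if $P(\sigma)\le P^{*j}$. If $\sigma$ is dominated, then so is $(\sigma,a^{*(j+1)})$, because the only new entries that can overflow are those of $\bar a^{*(j+1)}$. Define
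\[
\phi_j=\min\Bigl(\{8\eps\ell\}\cup\{\Phi(\sigma):\sigma\in\mathcal T_j\text{ is dominated}\}\Bigr).
\]
We claim that, for $j<T$,
\begin{equation}\label{eq:supermartingale}
\E[\phi_{j+1}\mid E_1,\dots,E_j]\le\phi_j+\frac{\eps\ell}{2T}.
\end{equation}
The conditioning determines $\mathcal T_j$, $P^{*j}$, and $\phi_j$. If $\phi_j=8\eps\ell$, the claim is trivial. Otherwise, let $\sigma\in\mathcal T_j$ be a dominated sequence with potential $\phi_j$, and let $\sigma'=(\sigma,a^{*(j+1)})$. If $\sigma'$ is discarded in step~2, then $\Phi(\sigma')>8\eps\ell\ge\phi_{j+1}$. If not, then $\mathcal T_{j+1}$ contains a sequence with the same profile as $\sigma'$ and no larger potential, and this sequence is dominated. In both cases, $\phi_{j+1}\le\Phi(\sigma')$.

Each half, considered on its own, is a uniformly random sequence of $T$ distinct lists. So $E_{j+1}$ is uniform among the $t-j$ lists other than $E_1,\dots,E_j$. Since $t-j\ge t-T+1\ge T$, the conditional expectation of $a^{*(j+1)}$ is at most $1/T$. Now Lemma~\ref{lem:drift} gives \eqref{eq:supermartingale}.

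It follows that $\E[\phi_T]\le\eps\ell$. By Markov's inequality, with probability at least $7/8$ we have $\phi_T<8\eps\ell$, and then $\mathcal T_T$ contains a dominated sequence. Its overflowing entries in coordinate $i$ sum to at most $\sum_s2^{-s}P^{*T}_{is}\le1$. By Lemma~\ref{lem:unrecorded} and \eqref{eq:round}, the sum of its vectors is at most $2(12\alpha+1)+1\le25\alpha$. With probability at least $3/4$, this happens for both halves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
The optimum lies in $[z,tz]$, where $z$ is the largest entry used by an optimal selection. The case $z=0$ is trivial. Otherwise, we guess the optimum within a factor of $2$, rescale, and apply Lemma~\ref{lem:dp}.
\end{proof}

\section{Algorithms for socially fair clustering}\label{sec:clustering}
We keep the parameters $\alpha$ and $\eps$ from Section~\ref{sec:selection}. In the first two subsections $q=\infty$, so \eqref{eq:normal} gives $\cost(w_i,C^*)\le1$ for all $i$.

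\subsection{Opening few additional centers}
We use the filtering method of \citet{CGTS} and a variant of the strengthened linear program of \citet{MV}. The new step is the rounding by Lemma~\ref{lem:greedy}.

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
For $v\in X$ and $R\ge0$, define the vector $\vol(v,R)\in\mathbb R^\ell$ by
\[
\vol(v,R)_i=\sum_{u\in X}w_i(u)\,(R-d(u,v))_+^p .
\]
It is nondecreasing in $R$. Since $d(v,C^*)-d(u,v)\le d(u,C^*)$, we have $\vol(v,d(v,C^*))\le1$. Thus $C^*$ gives a feasible solution of the following linear program, which has variables $x_{uf}$ and $y_f$ for $u\in X$ and $f\in F$:
\begin{align*}
&\textstyle\sum_fy_f\le k,\qquad\sum_fx_{uf}=1,\qquad0\le x_{uf}\le y_f,\\
&\textstyle\sum_uw_i(u)\sum_fx_{uf}\,d(u,f)^p\le1\quad\text{for all }i,\\
&x_{uf}=0\quad\text{whenever }\vol(u,d(u,f))\text{ has an entry larger than }1 .
\end{align*}
Compute any feasible solution, and let $D(u)=(\sum_fx_{uf}d(u,f)^p)^{1/p}$. Then $d(u,F)\le D(u)$, and $\|D\|_{w_i}\le1$ for all $i$.

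Scan the points in nondecreasing order of $D$, and add $u$ to an initially empty set $J$ if $d(u,v)>8D(u)$ for all $v\in J$. At the end, $d(u,J)\le8D(u)$ for all $u$, and $d(v,v')>8\max\{D(v),D(v')\}$ for distinct $v,v'\in J$. If $|J|\le k$, we are done by \eqref{eq:move}. So let $T=|J|-k\ge1$.

For $v\in J$, let $\eta(v)$ be the nearest other point of $J$, with ties broken by a fixed order on unordered pairs. Define
\[
R_v=\tfrac12d(v,\eta(v)),\qquad z_v=\Bigl(1-\sum_{f:\,d(v,f)<R_v}y_f\Bigr)_+,\qquad a_v=\vol(v,R_v).
\]

\begin{claim}\label{cl:lp}
We have $\sum_vz_v\ge T$ and $\sum_vz_va_v\le1$. Moreover, $z_v\le1/4$ for all $v$, and $a_v\le1$ whenever $z_v>0$.
\end{claim}
\begin{proof}
The open balls of radius $R_v$ around the points $v\in J$ are disjoint, so $\sum_vz_v\ge|J|-k$. Every point $u$ sends at least $z_v$ units of its assignment outside the ball around $v$. Hence
\begin{equation}\label{eq:outside}
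z_v\,(R_v-d(u,v))_+^p\le D(u)^p .
\end{equation}
For a fixed $u$, the left side is nonzero for at most one $v$. Multiplying by $w_i(u)$ and summing gives $\sum_vz_va_v\le1$. Taking $u=v$ in \eqref{eq:outside} and using $R_v>4D(v)$ gives $z_v\le1/4$. Finally, if $z_v>0$, then $x_{vf}>0$ for some $f$ with $d(v,f)\ge R_v$, and so $a_v\le\vol(v,d(v,f))\le1$.
\end{proof}

The edges $\{v,\eta(v)\}$ form a forest. Color it properly with two colors, and let $J_1$ be a color class with $\sum_{v\in J_1}z_v\ge T/2$. Apply Lemma~\ref{lem:greedy} to the points $v\in J_1$ with $z_v>0$, using the vectors $a_v$ and the numbers $4z_v$. We get a set $Z\subseteq J_1$ with $|Z|\ge T-\eps\ell$ and $\sum_{v\in Z}a_v\le25\alpha$. The set $J'=J\setminus Z$ has at most $k+\eps\ell\le k+\ell/r$ points, and it contains $\eta(v)$ for every $v\in Z$.

Let $u\in X$, and let $v$ be its nearest point in $J$. If $v\notin Z$, then $d(u,J')\le8D(u)$. If $v\in Z$, then
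\[
d(u,J')\le d(u,v)+2R_v\le3d(u,v)+2(R_v-d(u,v))_+\le24D(u)+2(R_v-d(u,v))_+ .
\]
By Minkowski's inequality, $\|d(\cdot,J')\|_{w_i}\le24+2(25\alpha)^{1/p}$. We move each point of $J'$ to a nearest point of $F$. By \eqref{eq:move}, the resulting solution has objective value at most $49+4(25\alpha)^{1/p}=O(\Gamma_p(r))\cdot\OPT$.
\end{proof}

\subsection{Closing the additional centers}
The marking argument and the use of color coding in the next proof are adapted from \citet{AMS}.

\begin{proof}[Proof of Theorem~\ref{thm:closing}]
Let $C$ be the given solution, with $|C|=k+t$ and $t\ge1$. Let $\beta(u)$ be a nearest center to $u$ in $C$.

For every center of $C^*$, mark one nearest center of $C$. At least $t$ centers remain unmarked; fix $t$ of them, $v_1,\dots,v_t$. Let $c_j^*$ be a nearest optimal center to $v_j$, and let $v_j'$ be the center marked for $c_j^*$. Since $d(c_j^*,v_j')\le d(c_j^*,v_j)$, we have
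\begin{equation}\label{eq:receiver}
d(v_j,v_j')\le2d(v_j,C^*).
\end{equation}

The algorithm colors the centers of $C$ independently. A center is blue with probability $1/2$, and otherwise it gets a uniformly random color from $[t]$. Call the coloring \emph{good} if $v_1',\dots,v_t'$ are blue and $v_1,\dots,v_t$ get distinct colors from $[t]$. These two sets of centers are disjoint, so the coloring is good with probability at least $4^{-t}\,t!/t^t\ge(4e)^{-t}\ge2^{-4t}$.

We skip colorings in which blue or some other color is missing. Let $B$ be the set of blue centers. For $v\in C\setminus B$, define $a_v\in\mathbb R^\ell$ by
\[
(a_v)_i=\sum_{u:\,\beta(u)=v}w_i(u)\,\bigl(\tfrac12d(v,B)-d(u,v)\bigr)_+^p .
\]
We put the vectors of each color into one list and run the algorithm of Lemma~\ref{lem:dp}.

Suppose that the coloring is good. By \eqref{eq:receiver},
\[
\tfrac12d(v_j,B)-d(u,v_j)\le d(v_j,C^*)-d(u,v_j)\le d(u,C^*).
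\]
The sets $\beta^{-1}(v_j)$ are disjoint, so $\sum_ja_{v_j}\le1$. Thus, with probability at least $3/4$, we obtain a set $Z\subseteq C\setminus B$ of $t$ centers with $\sum_{v\in Z}a_v\le50\alpha$. We close these centers. A point $u$ with $\beta(u)\notin Z$ is unaffected. If $\beta(u)=v\in Z$, then
\[
d(u,C\setminus Z)\le d(u,v)+d(v,B)\le3d(u,C)+2\bigl(\tfrac12d(v,B)-d(u,v)\bigr)_+ .
\]
Therefore, for every group $i$,
\[
\|d(\cdot,C\setminus Z)\|_{w_i}\le3c\cdot\OPT+2(50\alpha)^{1/p}\le\bigl(3c+O(\Gamma_p(r))\bigr)\OPT .
\]
We repeat the experiment $2^{4t}$ times and return the best solution. The probability that all trials fail is at most $e^{-3/4}<1/2$.
\end{proof}

\subsection{Putting everything together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa=q/p$. We consider three cases.

\paragraph{The case $\kappa=\infty$.}
Apply Theorem~\ref{thm:bicriteria} and then, if there are more than $k$ centers, Theorem~\ref{thm:closing}, both with parameter $5r$. There are $t\le\ell/(5r)$ extra centers, so the running time is $2^{4t+\ell/(5r)}\poly\le2^{\ell/r}\poly$. The approximation factor is $O(\Gamma_p(5r))=O(\Gamma_p(r))$.

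\paragraph{The case $\kappa\le\ln r$.}
Use Theorem~\ref{thm:cmv}. Its factor is $O(\Gamma_{p,q}(r))$, because $q^{1/p}=p^{1/p}\kappa^{1/p}\le2\kappa^{1/p}$.

\paragraph{The case $\ln r<\kappa<\infty$.}
We reduce to the first case by guessing the few groups that are expensive in the optimal solution. Let $z_i=\cost(w_i,C^*)$, so that $\sum_iz_i^\kappa\le1$ by \eqref{eq:normal}. Put $x=r^{-8}$, and let $g_i$ be the least nonnegative integer with $e^{g_i}\ge x\ell z_i^\kappa$. Since $\lceil\ln y\rceil\le y$ for $y\ge1$, we have $g_i\le x\ell z_i^\kappa$, and so $\sum_ig_i\le x\ell$. By Lemma~\ref{lem:count}, applied to arrays supported on $s=0$, there are at most $(e^4/x)^{x\ell}\le2^{\ell/(2r)}$ such vectors $g$. We try all of them.

For the correct vector, let $b_i=(e^{g_i}/(x\ell))^{1/\kappa}$. Then $z_i\le b_i$, and
\[
\sum_ib_i^\kappa\le\sum_i\Bigl(\frac1{x\ell}+e\,z_i^\kappa\Bigr)\le r^8+e\le r^9\le e^{9\kappa}.
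\]
The instance of $\ell_p$-Clustering with weights $w_i/b_i$ has optimum at most $1$. We solve it as in the first case, with parameter $2r$. This gives a solution $C$ with $\cost(w_i,C)^{1/p}\le O(\Gamma_p(r))\,b_i^{1/p}$ for all $i$. Its objective value \eqref{eq:objective} is at most
\[
O(\Gamma_p(r))\Bigl(\sum_ib_i^\kappa\Bigr)^{1/q}\le O(\Gamma_p(r))\,e^{9/p}=O(\Gamma_{p,q}(r))\cdot\OPT .
\]
The total running time is $2^{\ell/(2r)}\cdot2^{\ell/(2r)}\poly$.
\end{proof}

\section{Lower bound for socially fair clustering}\label{sec:lower}

\subsection{From projection games to groups}
Given a projection game, let $X=\{(u,a):u\in U,\ a\in A_u\}$, $n=|X|$, and $t=|U|$. For groups $G_1,G_2,\ldots\subseteq X$ and a set $Z\subseteq X$, let $L(Z)$ be the vector with entries $|Z\cap G_i|$.

\begin{lemma}\label{lem:gap}
Let $\alpha\ge2$ be an integer, $\theta=(2\alpha)^{-2\alpha}$, and $\ell_0=t\lceil8(\ln n+3)/\theta\rceil$. In time polynomial in $\ell_0$ and the size of the game, we can sample $2\ell_0$ groups with the following properties for all $\kappa\in[1,\infty]$.
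\begin{enumerate}
\item If the game has value $1$, then some set $Z$, containing exactly one point $(u,a)$ for each $u\in U$, satisfies $L(Z)\le1$. In particular, $\|L(Z)\|_\kappa\le(2\ell_0)^{1/\kappa}$.
\item If the game has value at most $1/(4\alpha^2)$, then with probability at least $0.95$, every set $Z$ with $|Z|\ge t$ satisfies
\[
\|L(Z)\|_\kappa\ge\alpha\,(\theta/4)^{1/\kappa}\,(2\ell_0)^{1/\kappa}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For each $u\in U$, we take $\ell_0/t$ copies of the \emph{vertex group} $\{u\}\times A_u$. We also sample $\ell_0$ independent \emph{test groups}, each as follows. Draw $v$ from the marginal distribution on $V$. Draw $u_1,\dots,u_\alpha$ independently from the distribution of $u$ conditioned on $v$. Draw a uniformly random function $h\colon B_v\to[\alpha]$. The group is
\[
G=\{(u_j,a):\ j\in[\alpha],\ a\in A_{u_j},\ h(\pi_{u_jv}(a))=j\}.
\]

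Suppose that a labeling $(a_u),(b_v)$ has value $1$, and let $Z=\{(u,a_u):u\in U\}$. Each vertex group contains one point of $Z$. The only point of $Z$ in a test group is $(u_j,a_{u_j})$ for $j=h(b_v)$. This proves item~1.

For item~2, it suffices to consider sets with $|Z|=t$. We show that $\sum_i|Z\cap G_i|^\kappa\ge\frac12\theta\ell_0\alpha^\kappa$ for all finite $\kappa$; the case $\kappa=\infty$ follows by taking the limit. Call $u$ \emph{active} if $Z$ meets $\{u\}\times A_u$, and \emph{crowded} if it does so in more than $\alpha$ points.

If the crowded vertices account for at least $t/2$ points of $Z$, then the vertex groups alone contribute at least $(\ell_0/t)(t/2)\alpha^{\kappa-1}\ge\frac12\theta\ell_0\alpha^\kappa$.

Otherwise, at least $t/(2\alpha)$ vertices are active. For each of them, fix a label $a_u$ with $(u,a_u)\in Z$. For $v\in V$, let
\[
\mu_v=\Pr[u\text{ is active}\mid v],\qquad\nu_v=\max_{b\in B_v}\Pr[u\text{ is active and }\pi_{uv}(a_u)=b\mid v].
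\]
Since $u$ is uniform, $\E[\mu_v]\ge1/(2\alpha)$. Also, $\E[\nu_v]$ is at most the value of the game, so $\E[\mu_v-\alpha\nu_v]\ge1/(4\alpha)$.

Consider the event that $u_1,\dots,u_\alpha$ are active and the labels $\pi_{u_jv}(a_{u_j})$ are pairwise distinct. Given $v$, we reveal the $u_j$ one at a time and see that this event has probability at least $(\mu_v-\alpha\nu_v)_+^\alpha$. By Jensen's inequality, its overall probability is at least $(4\alpha)^{-\alpha}$. When it occurs, the vertices $u_j$ are distinct, and with probability $\alpha^{-\alpha}$ the function $h$ maps the $j$-th label to $j$ for every $j$. Hence
\[
\Pr[\,|Z\cap G|\ge\alpha\,]\ge(4\alpha)^{-\alpha}\alpha^{-\alpha}=\theta .
\]
By the Chernoff bound, at least $\theta\ell_0/2$ test groups meet $Z$ in at least $\alpha$ points, except with probability at most $e^{-\theta\ell_0/8}\le n^{-t}e^{-3}$. A union bound over the at most $n^t$ sets $Z$ completes the proof.
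\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
Suppose that such an algorithm exists, and let $\delta$ be the constant in the randomized ETH. We decide a formula of large size $N$ in time $O(2^{\delta N})$. The constant $r_0$ is chosen sufficiently large in terms of $\delta$ and the constants in Theorem~\ref{thm:pcp}.

\paragraph{Choosing the parameters.}
Let $\ell$ be the largest integer with $\ell\le N^2$ and $\ell/r(\ell)\le\delta N/2$, and write $r=r(\ell)$. Note that $r\le N^2$. We claim that
\begin{equation}\label{eq:room}
\ell\ge N\sqrt r .
\end{equation}
This is clear if $\ell=N^2$. Otherwise, $\ell+1>\delta Nr(\ell+1)/2\ge\delta Nr/2\ge2N\sqrt r$, which also gives \eqref{eq:room}. In particular, $\ell$ is large.

Let $\kappa=q/p$ and $m=\min\{\kappa,\ln r\}$. Let $A=\Gamma_{p,q}(r)/100$ be the approximation factor, so that $A^p\le m/(100\ln(1+m))$. Set
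\[
\alpha=\Bigl\lfloor\frac{m}{8\ln(1+m)}\Bigr\rfloor .
\]
If $\alpha<2$, then $A<1$, which is impossible. So $\alpha\ge2$. It follows that $\alpha\ge m/(16\ln(1+m))$, and hence $A^p\le0.16\,\alpha$. Since $2\alpha\le1+m$, the number $\theta=(2\alpha)^{-2\alpha}$ satisfies $\ln(1/\theta)\le m/4$. Using also $\theta\le1/4$, we get
\begin{equation}\label{eq:theta}
1/\theta\le r^{1/4}\qquad\text{and}\qquad(\theta/4)^{1/\kappa}\ge\theta^{2/\kappa}\ge1/e .
\end{equation}

\paragraph{The game.}
Apply Theorem~\ref{thm:pcp} with $K=\lceil\ln^2r\rceil=O(\log^2N)$. We form the usual projection game. The left vertex $u$ is a random string of the verifier, and the right vertex $v$ is a uniformly random position among those queried on $u$. A label of $u$ is an accepting assignment to the queried positions, and $\pi_{uv}$ reads off the symbol at $v$. If some $u$ has no label, we reject the formula. Otherwise, the game has value $1$ if the formula is satisfiable, and at most $1-1/(2q_0)$ if it is not.

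By Theorem~\ref{thm:repetition}, $\rho=O(\ln\alpha)=O(\ln\ln r)$ repetitions reduce the second value to at most $1/(4\alpha^2)$. We duplicate one left label of the repeated game, so that $n>t$. Since $r\ge r_0$, we have
\[
t\le K^{3\rho}=e^{O((\ln\ln r)^2)}\le r^{1/8},\qquad n\le t\cdot2^{q_0\rho N/K}+1\le N\cdot2^{\delta N/(8\ln r)} .
\]
The game can be constructed in time $2^{O(\rho N/K)}N^{O(1)}=O(2^{\delta N/2})$.

\paragraph{The clustering instance.}
Sample groups by Lemma~\ref{lem:gap}. Since $\ln n\le N$, inequalities \eqref{eq:room} and \eqref{eq:theta} give
\[
2\ell_0\le20Nr^{3/8}\le N\sqrt r\le\ell .
\]
Add empty groups until there are exactly $\ell$. Put the uniform metric on $X$, let $F=X$ and $k=n-t$, and let $w_i$ be the indicator function of $G_i$. A solution $C$ leaves a set $Z=X\setminus C$ of at least $t$ points closed, and $\cost(w_i,C)=|Z\cap G_i|$. So its objective value is $\|L(Z)\|_\kappa^{1/p}$.

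Run the assumed algorithm a constant number of times, and keep the best solution. If the formula is satisfiable, then with probability at least $0.95$ we get
\[
\|L(Z)\|_\kappa\le A^p(2\ell_0)^{1/\kappa}\le0.16\,\alpha\,(2\ell_0)^{1/\kappa}.
\]
If it is not, then by Lemma~\ref{lem:gap} and \eqref{eq:theta}, with probability at least $0.95$ every solution has $\|L(Z)\|_\kappa\ge(\alpha/e)(2\ell_0)^{1/\kappa}$. These bounds differ by more than a factor of $2$, so we can tell the two cases apart. Each run takes time
\[
O\bigl(2^{\ell/r}(n\ell)^{\ln r}\bigr)\le2^{\delta N/2+\delta N/8+O(\log^2N)}=O(2^{\delta N}),
\]
which contradicts the randomized ETH.
\end{proof}

\subsection{Selection and facility location}
In socially fair facility location with heterogeneous costs \citep{AMS}, there is no bound on $|C|$, and group $i$ pays $f_i(c)\ge0$ for each open facility $c$. For $p=1$ and $q=\infty$, the objective is $\max_i\bigl(\cost(w_i,C)+\sum_{c\in C}f_i(c)\bigr)$.

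\begin{corollary}\label{cor:other}
The lower bound of Theorem~\ref{thm:lower}, with the factor $\Gamma_1(r)/100$, also holds for min-max representative selection with $n$ vectors, and for this facility location problem.
\end{corollary}
\begin{proof}
We use the preceding proof with $p=1$ and $\kappa=\infty$, and change only the final instance. To each point $(u,a)\in X$, we associate the $0/1$ vector that indicates which groups contain it. For selection, each $u\in U$ gives one list. For facility location, as in the reduction of \citet{AMS}, we place the points $(u,a)$ with the same $u$ at one site, and put distinct sites at distance $\alpha$. All weights are $1$, and the associated vectors are the opening costs.

If the formula is satisfiable, both instances have optimum at most $1$. If it is not, then with probability at least $0.95$ every set of at least $t$ points has load at least $\alpha$ in some group. A facility location solution with fewer than $t$ facilities misses a site, so it also pays at least $\alpha$. Since the approximation factor is at most $0.16\,\alpha$, we can again distinguish the two cases.
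\end{proof}

\end{document}
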